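\documentclass[12pt]{article}
\usepackage{enumerate,amsfonts,amsmath,amssymb,amsthm}

\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\B{\mathcal{B}}
\def\V{\mathcal{V}}
\def\T{\mathfrak{T}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kb}[2]{[\,#1\,|\,#2\,]}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The square-root criterion for differentiability of quantum dynamical semigroups in energy-constrained diamond norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shirokov and Holevo proved that, for a discrete energy observable, a quantum dynamical semigroup with generator $S$ is differentiable in the energy-constrained diamond norm if $\|S\|_{\diamond,E}=o(\sqrt E)$, and only if $\|S\|_{\diamond,E}=o(E)$. We show that the first condition is the exact criterion and that it can be tested without a reference system. When it fails, we bound the error of the linear approximation from both sides with optimal constants. For semigroups under which finite energy stays locally bounded in time, we prove the criterion $\|S^n\|_{\diamond,E}=o(\sqrt E)$ for every order $n$ and every energy observable. Without this assumption the criterion fails for every unbounded observable if $n\geq2$, and for every unbounded nondiscrete observable if $n=1$.
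\end{abstract}

\section{Introduction}

A quantum dynamical semigroup (QDS) $\Phi_t$ with an unbounded generator $S$ is discontinuous at $t=0$ in the diamond norm. This norm therefore gives no control of the approximation $\Phi_t\approx\id+tS$. The energy-constrained diamond norms (ECD norms) $\|\cdot\|_{\diamond,E}$ of Shirokov \cite{SCT} and Winter \cite{W} test a map only on states in which a given observable $G\geq0$ has mean value at most $E$. They have become a standard tool for speed limits and convergence rates in infinite dimensions \cite{BD,BDLR,vL}.

Differentiability w.r.t.\ these norms was studied by Shirokov and Holevo \cite{SH}. They assume that $G$ is discrete and that all states of finite energy lie in the domain of $S$. Their Theorem 1 characterizes differentiability by continuity of $S\otimes\id_R$ on the pure states of bounded energy, where $R$ is a reference system. In terms of the size of $S$ it gives
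\begin{equation}\label{gap}
\|S\|_{\diamond,E}=o(\sqrt E)\ \Longrightarrow\ \Phi_t\text{ is differentiable}\ \Longrightarrow\ \|S\|_{\diamond,E}=o(E),
\end{equation}
where $E\to\infty$. Their Theorem 2 leaves the same gap for $S^n$ and the derivative of order $n$. Their Corollary 1 decides the first order problem for generators given in the GKLS form \cite{GKS,Lind} with a $\sqrt G$-bounded no-event operator $K$.

Later work has provided control of energy growth along the evolution. It includes the Sobolev preserving semigroups of Gondolf, M\"obus and Rouz\'e \cite{GMR} and the energy-limited dynamics of van Luijk \cite{vL}, with applications to product formulas \cite{BGSL}. To our knowledge, the gap in (\ref{gap}) has remained open.

We prove that for a semigroup with all pure states of finite energy in the domain of $S^n$ the equivalence
\begin{equation}\label{crit}
\Phi_t\text{ is $n$ times differentiable w.r.t.\ the ECD norm}\iff \|S^n\|_{\diamond,E}=o(\sqrt E)
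\end{equation}
holds in each of the following cases:
\begin{itemize}
\item $n=1$, $G$ is discrete and the semigroup is arbitrary (Theorem \ref{T1});
\item $n$ and $G$ are arbitrary, and the energy of each finite energy state stays bounded for $0\leq t\leq1$ (Theorem \ref{T2}).
\end{itemize}
The second case contains all energy-limited semigroups. In both cases the reference system can be omitted on either side of (\ref{crit}), and differentiability is decided by the relative bound of one explicit operator on the Hilbert space.

The examples in Section 5 complete the picture. \emph{The equivalence (\ref{crit}) holds for all such semigroups if and only if $G$ is bounded, or $G$ is discrete and $n=1$.} For $n\geq2$ the necessary condition $o(E)$ of \cite{SH} is optimal in the class of all semigroups. For unbounded nondiscrete $G$, differentiability is not even determined by the action of $S$ on states of finite energy.

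The first order result starts from Holevo's standard representation of form-generators \cite{H,AB}. Once its coefficients are shown to be relatively bounded, (\ref{crit}) for $n=1$ and discrete $G$ can also be deduced from \cite[Corollary 1]{SH}. We give a direct argument which yields sharp bounds. The main difficulty lies in the higher orders, where products of the unbounded GKLS coefficients have to be defined and estimated. The key step, Lemma \ref{tail}, derives from the energy bound how far these coefficients can move a vector up the spectrum of $G$.

\section{Preliminaries}

\subsection{Basic notations}

Let $\H$ be a separable infinite-dimensional Hilbert space and $\T(\H)$ its trace class. An \emph{energy observable} is a self-adjoint operator $G\geq0$ on $\H$ whose spectrum contains $0$. It is \emph{discrete} if its resolvent is compact. Put
$$
\Lambda=\sqrt{I+G},\qquad \D=\D(\sqrt G),\qquad \|\varphi\|_+=\|\Lambda\varphi\|.
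$$
For $N\geq1$ let $P_N$ be the spectral projector of $\Lambda$ for $[1,N]$ and $Q_N=I-P_N$. Then $\|P_N\varphi\|_+\leq N\|\varphi\|$ and $\|Q_N\varphi\|\leq\|\varphi\|_+/N$. The states with finite energy $\Tr\rho G$ span the Banach space $\T_G=\Lambda^{-1}\T(\H)\Lambda^{-1}$, with the norm $\|\Lambda\rho\Lambda\|_1$.

We identify operators and superoperators with their tensor products with the identity on auxiliary systems. For $\xi,\zeta\in\H\otimes\K$ we write
$$
\kb{\xi}{\zeta}=\Tr_\K|\xi\rangle\langle\zeta|,\qquad\text{so that}\quad\|\kb{\xi}{\zeta}\|_1\leq\|\xi\|\|\zeta\|.
$$
In particular, $\kb{\varphi}{\psi}=|\varphi\rangle\langle\psi|$ for $\varphi,\psi\in\H$. The space $\H_R$ of the reference system, when present, is never traced out. The letter $C$ denotes constants which may change from line to line.

A QDS is a strongly continuous semigroup $\Phi_t$ of completely positive (CP) trace preserving maps on $\T(\H)$. All powers of its generator $S$ are closed. We use the domain condition
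$$
(\mathrm D_n)\qquad\text{every pure state of finite energy belongs to }\D(S^n).
$$

\begin{lemma}\label{auto}
Under $(\mathrm D_n)$ we have $\T_G\subseteq\D(S^n)$, and the maps $S^k:\T_G\to\T(\H)$, $k\leq n$, are bounded.
\end{lemma}

\begin{proof}
By polarization, $\kb{\varphi}{\psi}\in\D(S^n)$ for $\varphi,\psi\in\D$. The bounded sesquilinear maps $t^{-k}(\Phi_t-\id)^k\kb{\varphi}{\psi}$ on the Hilbert space $(\D,\|\cdot\|_+)$ converge pointwise to $S^k\kb{\varphi}{\psi}$ as $t\to0$. The uniform boundedness principle gives $\|S^k\kb{\varphi}{\psi}\|_1\leq C\|\varphi\|_+\|\psi\|_+$. For a general $\rho\in\T_G$ use the singular value decomposition of $\Lambda\rho\Lambda$ and the closedness of $S^k$.
\end{proof}

\subsection{Energy-constrained diamond norms}

Let $\H_R$ be separable and infinite-dimensional. For $E>0$ let $\V_E$ be the set of unit vectors $\eta\in\H\otimes\H_R$ of finite Schmidt rank with $\|\sqrt G\eta\|^2\leq E$. For a bounded Hermitian preserving map $\Theta:\T_G\to\T(\H)$ put
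$$
\|\Theta\|_{\diamond,E}=\sup_{\eta\in\V_E}\|\Theta\kb{\eta}{\eta}\|_1,\qquad
\|\Theta\|_{1,E}=\sup_{\substack{\varphi\in\H,\ \|\varphi\|=1\\ \|\sqrt G\varphi\|^2\leq E}}\|\Theta\kb{\varphi}{\varphi}\|_1 .
$$
The second quantity uses no reference system and does not exceed the first, which may be infinite.

The function $E\mapsto\|\Theta\|_{\diamond,E}$ is nondecreasing and concave \cite{W,SH}, so different values of $E$ give equivalent norms. If it is finite, then $\|\Theta\kb{\eta}{\eta}\|_1\leq C\|\eta\|_+^2$, and $\Theta\otimes\id_R$ extends by continuity to $\T_{G\otimes I_R}$. By purification and approximation, the supremum can then be taken over all states on $\H\otimes\H_R$ of energy at most $E$. Thus $\|\cdot\|_{\diamond,E}$ is the usual ECD norm. We write $\|\cdot\|_\diamond$ for the unconstrained diamond norm and put
$$
d_E(\Theta)=\inf\{\|\Theta-\Psi\|_{\diamond,E}:\ \Psi\text{ is Hermitian preserving},\ \|\Psi\|_\diamond<\infty\}.
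$$

\begin{definition}
A QDS is \emph{$n$ times differentiable} (w.r.t.\ the ECD norm) if $(\mathrm D_n)$ holds and the remainder
$$
\Gamma_{n,t}=\Phi_t-\sum_{k=0}^n\frac{t^k}{k!}S^k
$$
satisfies $\|\Gamma_{n,t}\|_{\diamond,E}=o(t^n)$ as $t\to0^+$, for some (hence every) $E>0$.
\end{definition}

In this case $\|S^k\|_{\diamond,E}<\infty$ for $k\leq n$, as one sees by taking $n$ distinct small values of $t$ and solving for the $S^k$. So the expansions of lower order hold as well, and the definition agrees with the one used in \cite{SH}.

\subsection{Operator E-norms and principal coefficients}

An operator $A:\D\to\H\otimes\K$ is \emph{$\sqrt G$-bounded} if
$$
\|A\varphi\|^2\leq a^2\|\varphi\|^2+\beta^2\|\sqrt G\varphi\|^2,\qquad\varphi\in\D,
$$
for some $a,\beta\geq0$. The infimum of such $\beta$ is denoted by $b(A)$, and $A$ is \emph{$\sqrt G$-infinitesimal} if $b(A)=0$. In terms of the operator E-norm $\|A\|_E=\sup_{\eta\in\V_E}\|A\eta\|$ we have
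\begin{equation}\label{b}
b(A)=\lim_{E\to\infty}\|A\|_E/\sqrt E=\lim_{N\to\infty}\|AQ_N\Lambda^{-1}\|.
\end{equation}
The first equality is proved in \cite{ECN}. The second follows from the estimates
$$
\|AQ_N\Lambda^{-1}\|^2\leq a^2N^{-2}+\beta^2,\qquad\|A\varphi\|\leq\|AP_N\|\|\varphi\|+\|AQ_N\Lambda^{-1}\|\|\varphi\|_+ .
$$

We say that $A$ has \emph{order} $\alpha\in[0,1)$ if $\|A\varphi\|\leq C\|\varphi\|^{1-\alpha}\|\varphi\|_+^\alpha$ on $\D$. By H\"older's inequality this estimate remains true in the presence of a reference system. Hence $\|A\|_E=O(E^{\alpha/2})$ and $b(A)=0$.

\begin{definition}
A bounded Hermitian preserving map $\Theta:\T_G\to\T(\H)$ has \emph{principal coefficient} $L$ if $L:\D\to\H$ is $\sqrt G$-bounded and
\begin{equation}\label{pc}
\Theta\kb{\varphi}{\psi}=\kb{L\varphi}{\psi}+\kb{\varphi}{L\psi}+\sum_{j}\kb{A_j\varphi}{B_j\psi},\qquad\varphi,\psi\in\D,
\end{equation}
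where the sum is finite and the operators $A_j,B_j:\D\to\H\otimes\K_j$ have orders less than $1$.
\end{definition}

The next lemma sharpens the test-vector argument of \cite[Lemma 9]{SH} and combines it with the spectral truncation used in \cite{SPM}.

\begin{lemma}\label{princ}
Let $\Theta$ have principal coefficient $L$, and let $b=b(L)$ and $E>0$.

{\rm A)} For every bounded Hermitian preserving map $\Psi$ on $\T(\H)$ we have $\|\Theta-\Psi\|_{1,E}\geq2b\sqrt E$. If $b>0$, the restriction of $\Theta$ to the pure states of energy at most $E$ is discontinuous at every pure state of energy less than $E$.

{\rm B)} The maps $\Theta_N(\rho)=\Theta(P_N\rho P_N)$ have finite diamond norm, and
$$
d_E(\Theta)=\lim_{N\to\infty}\|\Theta-\Theta_N\|_{\diamond,E}=2b\sqrt E.
$$
\end{lemma}

\begin{proof}
A) We may assume $b>0$. Let $\theta$ be a unit vector of energy $E'<E$, and let $0<E''<E-E'$. By (\ref{b}) there are vectors $\chi_N\in Q_N\D$ with $\|\chi_N\|_+^2=E''$ and $\|L\chi_N\|\to b\sqrt{E''}$. Choose their phases so that $\langle\theta|L\chi_N\rangle$ is real.

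We have $\chi_N\to0$ and $\langle\Lambda\theta|\Lambda\chi_N\rangle\to0$. So the pure states $\rho_N^\pm$ obtained by normalizing $\theta\pm\chi_N$ tend to $\kb{\theta}{\theta}$, and their energies tend to $E'+E''<E$. Since $A_j\chi_N\to0$ and $B_j\chi_N\to0$, formula (\ref{pc}) gives
$$
(\Theta-\Psi)(\rho_N^+-\rho_N^-)=2\big(\kb{L\chi_N}{\theta}+\kb{\theta}{L\chi_N}\big)+o(1).
$$
If $\langle\theta|u\rangle$ is real, the nonzero eigenvalues of $\kb{u}{\theta}+\kb{\theta}{u}$ are among $\langle\theta|u\rangle\pm\|u\|$, and its trace norm is $2\|u\|$. Hence the trace norm of the left side tends to $4b\sqrt{E''}$. Taking $\Psi=0$ proves the discontinuity. Letting $E'\to0$ and $E''\to E$ proves the inequality.

B) The operators $LP_N$, $A_jP_N$ and $B_jP_N$ are bounded, so $\|\Theta_N\|_\diamond<\infty$. For $\eta\in\V_E$ put $\chi=Q_N\eta$ and $u=L\chi$. Then $\|\chi\|\leq\sqrt{1+E}/N$ and $\|\chi\|_+^2\leq E+\|\chi\|^2$. It follows from (\ref{b}) and (\ref{pc}) that
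\begin{equation}\label{trunc}
(\Theta-\Theta_N)\kb{\eta}{\eta}=\kb{u}{\eta}+\kb{\eta}{u}+r,\qquad\|u\|\leq b\sqrt E+\varepsilon_N,\quad\|r\|_1\leq\varepsilon_N,
\end{equation}
where $\varepsilon_N\to0$ does not depend on $\eta$. Together with A) this proves the claim.
\end{proof}

\section{Differentiability of quantum dynamical semigroups}

Let $\Phi_t$ be a QDS satisfying $(\mathrm D_1)$. Fix a unit vector $\tau\in\D$ and define
\begin{equation}\label{K}
K\varphi=(S\kb{\varphi}{\tau})\tau-\tfrac12\langle\tau|(S\kb{\tau}{\tau})\tau\rangle\,\varphi,\qquad\varphi\in\D.
\end{equation}
This operator is $\sqrt G$-bounded by Lemma \ref{auto}. Formula (\ref{K}) and the representation (\ref{gkls}) below are known \cite{H,AB}. We include a proof because the operators $T_t$ constructed in it are needed in Section 4.

\begin{proposition}\label{P1}
Let $G$ be any energy observable and assume $(\mathrm D_1)$. There are a separable Hilbert space $\E$ and an operator $V:\D\to\H\otimes\E$ such that for $\varphi,\psi\in\D$
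\begin{equation}\label{gkls}
S\kb{\varphi}{\psi}=\kb{K\varphi}{\psi}+\kb{\varphi}{K\psi}+\kb{V\varphi}{V\psi},\qquad\|V\varphi\|^2=-2\re\langle\varphi|K\varphi\rangle.
\end{equation}
The operator $V$ has order $1/2$, and for all $E>0$
\begin{equation}\label{size}
d_E(S)=2b(K)\sqrt E\leq\|S\|_{1,E}\leq\|S\|_{\diamond,E}\leq4\|K\|_E.
\end{equation}
In particular, $\|S\|_{\diamond,E}=O(\sqrt E)$.
\end{proposition}

\begin{proof}
Choose $t_0\in(0,1]$ so that $c_t=\langle\tau|(\Phi_t\kb{\tau}{\tau})\tau\rangle\geq1/2$ on $[0,t_0]$. For these $t$ put
\begin{equation}\label{Tt}
T_t\varphi=c_t^{-1/2}(\Phi_t\kb{\varphi}{\tau})\tau,\qquad\Pi_t(\rho)=\Phi_t(\rho)-T_t\rho T_t^*.
\end{equation}
If $A_j$ are Kraus operators of $\Phi_t$, then $T_t=\sum_jc_t^{-1/2}\langle A_j\tau|\tau\rangle A_j$, and the coefficients form a unit vector in $\ell^2$. Hence $\Pi_t$ is CP and $T_t$ is a contraction.

For $\varphi\in\D$ we have $(T_t\varphi-\varphi)/t\to K\varphi$. Therefore
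\begin{equation}\label{J}
J\kb{\varphi}{\psi}:=S\kb{\varphi}{\psi}-\kb{K\varphi}{\psi}-\kb{\varphi}{K\psi}=\lim_{t\to0}t^{-1}\Pi_t\kb{\varphi}{\psi}.
\end{equation}
The first expression shows that $\rho\mapsto J(\Lambda^{-1}\rho\Lambda^{-1})$ extends to a bounded map on $\T(\H)$. The second shows that this map is CP. Write it as $\Tr_\E W\rho W^*$ with a bounded operator $W$, and put $V=W\Lambda$. This gives the first identity in (\ref{gkls}), and taking the trace gives the second.

Now $\|V\varphi\|^2\leq2\|\varphi\|\|K\varphi\|$. So $V$ has order $1/2$, and $S$ has principal coefficient $K$. Relation (\ref{size}) follows from Lemma \ref{princ} and the estimate $\|S\|_{\diamond,E}\leq2\|K\|_E+\|V\|_E^2\leq4\|K\|_E$.
\end{proof}

\begin{remark}
In any representation of the form (\ref{gkls}) on $\D$, the operator $K$ is densely defined and dissipative. It is therefore closable, and $\sqrt G$-bounded by the closed graph theorem. This excludes the possibility left open in \cite[Remark 6]{SH}. By Lemma \ref{princ}B the number $b(K)$ is the same for all such representations.
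\end{remark}

Put
$$
\kappa=\max_{x>0}\frac{|e^{ix}-1-ix|}{x}\approx1.26 .
$$

\begin{theorem}\label{T1}
Let $G$ be discrete, let $\Phi_t$ be a QDS satisfying $(\mathrm D_1)$, and let $b=b(K)$.

{\rm A)} The following properties are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Phi_t$ is differentiable w.r.t.\ the ECD norm;
\item $\|\Gamma_{1,t}\|_{1,E}=o(t)$ as $t\to0^+$ for some $E>0$;
\item $\|S\|_{\diamond,E}=o(\sqrt E)$ as $E\to\infty$;
\item $\|S\|_{1,E}=o(\sqrt E)$ as $E\to\infty$;
\item for some $E>0$, the restriction of $S$ to the pure states on $\H$ of energy at most $E$ has a point of continuity with energy less than $E$;
\item $K$ is $\sqrt G$-infinitesimal.
\end{enumerate}

{\rm B)} For every $E>0$,
\begin{equation}\label{defect}
2b\sqrt E\leq\inf_{t>0}\left\|\frac{\Phi_t-\id}{t}-S\right\|_{1,E}\leq\limsup_{t\to0^+}\left\|\frac{\Phi_t-\id}{t}-S\right\|_{\diamond,E}\leq2\kappa b\sqrt E.
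\end{equation}
The constants $2$ and $2\kappa$ are optimal for every $G$ and $E$.

{\rm C)} For every $E>0$ we have $\|S\|_{\diamond,E}\leq11\|S\|_{1,E}$.
\end{theorem}

\begin{proof}
B) The first inequality is Lemma \ref{princ}A with $\Psi=(\Phi_t-\id)/t$, and the second is trivial. For the third write
$$
\frac{\Phi_t-\id}{t}-S=\Upsilon_tS,\qquad\Upsilon_t=\frac1t\int_0^t(\Phi_s-\id)\,ds,\qquad\|\Upsilon_t\|_\diamond\leq2.
$$
Fix $N$ and put $S_N=S(P_N\cdot P_N)$. Since $G$ is discrete, $P_N\H$ has a finite orthonormal basis $\{e_i\}$. Hence
$$
\|\Upsilon_tS_N\|_\diamond\leq\sum_{i,j}\|\Upsilon_tS\kb{e_i}{e_j}\|_1\to0\qquad(t\to0).
$$
We apply (\ref{trunc}) to $S-S_N$ and use Lemma \ref{dil} below. This bounds the upper limit in (\ref{defect}) by $2\kappa(b\sqrt E+\varepsilon_N)+2\varepsilon_N$. It remains to let $N\to\infty$. Optimality is shown in Section 5.1.

A) Part B) gives $\rm(i)\Leftrightarrow(ii)\Leftrightarrow(vi)$. Relations (\ref{b}) and (\ref{size}) give $\rm(iii)\Leftrightarrow(iv)\Leftrightarrow(vi)$. Lemma \ref{princ}A gives $\rm(v)\Rightarrow(vi)$. Conversely, if $b=0$, then by Lemma \ref{princ}B the map $S$ is a uniform limit of continuous maps on the states of energy at most $E$.

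C) Take $\tau$ with $G\tau=0$. Put $m=\|S\|_{1,E}$ and $K_1\varphi=(S\kb{\varphi}{\tau})\tau$, so that $\|K_1\tau\|\leq m$. Let $\varphi\perp\tau$ be a unit vector of energy $e<\infty$, and let $p=\min\{1/2,E/e\}$. The vectors $\sqrt{1-p}\,\tau+z\sqrt p\,\varphi$ with $|z|=1$ have energy at most $E$. Apply $S$ to the corresponding states and average against $\bar z$. This gives
$$
\|K_1\varphi\|^2\leq\|S\kb{\varphi}{\tau}\|_1^2\leq\frac{m^2}{p(1-p)}\leq m^2(4+e/E).
$$
Now split an arbitrary $\varphi\in\D$ into its components along $\tau$ and orthogonal to $\tau$. The inequality $(x+y)^2\leq\frac54(4x^2+y^2)$ yields
$$
\|K_1\varphi\|^2\leq\tfrac54m^2\big(4\|\varphi\|^2+\|\sqrt G\varphi\|^2/E\big),
$$
so $\|K_1\|_E\leq5m/2$. Since $S\kb{\tau}{\tau}$ is Hermitian and traceless, the scalar term in (\ref{K}) has norm at most $m/4$. Thus $\|K\|_E\leq11m/4$, and (\ref{size}) completes the proof.
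\end{proof}

No optimality is claimed for the constant $11$. The following lemma is proved in the Appendix.

\begin{lemma}\label{dil}
Under $(\mathrm D_1)$ we have $\|\Upsilon_t\kb{\eta}{u}\|_1\leq(\kappa+o(1))\|u\|$ as $t\to0^+$, uniformly in $\eta\in\V_E$ and $u\in\H\otimes\H_R$.
\end{lemma}

Theorem \ref{T1} leads to a version of the GKLS theorem for the ECD norm.

\begin{corollary}
Let $G$ be discrete. A bounded map $\T_G\to\T(\H)$ is the restriction of the generator of a differentiable QDS if and only if it has the form (\ref{gkls}) with a $\sqrt G$-infinitesimal operator $K$.
\end{corollary}

\begin{proof}
By Proposition \ref{P1} and Theorem \ref{T1}, it remains to construct a QDS for given $K$ and $V$. By Phillips' theorem \cite{Ph}, the dissipative operator $K$ extends to the generator $\widetilde K$ of a contraction semigroup. On $\D$ the operator $V$ is isometric w.r.t.\ the nonnegative form $q(\varphi)=-2\re\langle\varphi|\widetilde K\varphi\rangle$. So it has an extension $\widetilde V$ to $\D(\widetilde K)$ with $\|\widetilde V\varphi\|^2\leq q(\varphi)$.

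We use two known facts, see \cite{Dav} and \cite[Propositions II.3, II.4 and Lemma II.5]{SHW}. First, such a pair defines a strongly continuous semigroup of CP trace nonincreasing maps, whose generator $S_0$ acts on $\kb{\varphi}{\psi}$, $\varphi,\psi\in\D(\widetilde K)$, by the first formula in (\ref{gkls}) with $\widetilde K,\widetilde V$. Second, for any state $\sigma$ the operator $\rho\mapsto S_0\rho-\sigma\Tr S_0\rho$ on $\D(S_0)$ generates a QDS. The added term vanishes on $\kb{\varphi}{\psi}$ for $\varphi,\psi\in\D$, by the second formula in (\ref{gkls}).
\end{proof}

\section{Higher order differentiability for an arbitrary energy observable}

\begin{definition}
A QDS is \emph{energy-stable} if there is $\mu\geq1$ such that
\begin{equation}\label{stable}
\Tr\Phi_t(\rho)(I+G)\leq\mu\Tr\rho(I+G)\qquad\text{for all states $\rho$ and all }t\in[0,1].
\end{equation}
\end{definition}

This is equivalent to requiring $\sup_{t\leq1}\Tr\Phi_t(\rho)G<\infty$ for each state of finite energy. Indeed, if (\ref{stable}) fails, take $\rho_k\geq0$ with $\Tr\rho_k(I+G)=1$ which violate it with $\mu=4^k$, and consider $\sum_k2^{-k}\rho_k$. The energy-limited semigroups of \cite{vL} are energy-stable. So is every QDS if $G$ is bounded.

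\begin{theorem}\label{T2}
Let $G$ be any energy observable, let $n\geq1$, and let $\Phi_t$ be an energy-stable QDS satisfying $(\mathrm D_n)$. For a unit vector $\tau\in\D$ put
$$
K_n\varphi=(S^n\kb{\varphi}{\tau})\tau,\qquad b_n=b(K_n).
$$

{\rm A)} For $1\leq k\leq n$ we have $\|S^k\|_{\diamond,E}=O(E^{k/(2n)})$ as $E\to\infty$. For all $E,t>0$,
$$
d_E(S^n)=2b_n\sqrt E,\qquad\|\Gamma_{n,t}\|_{1,E}\geq2b_n\sqrt E\;t^n/n!\,.
$$

{\rm B)} The following properties are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Phi_t$ is $n$ times differentiable w.r.t.\ the ECD norm;
\item $\|\Gamma_{n,t}\|_{1,E}=o(t^n)$ as $t\to0^+$ for some $E>0$;
\item $\|S^n\|_{\diamond,E}=o(\sqrt E)$ as $E\to\infty$;
\item $\|S^n\|_{1,E}=o(\sqrt E)$ as $E\to\infty$;
\item for some $E>0$, the restriction of $S^n$ to the pure states on $\H$ of energy at most $E$ has a point of continuity with energy less than $E$;
\item $K_n$ is $\sqrt G$-infinitesimal.
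\end{enumerate}
\end{theorem}

The proof rests on a description of the powers of $S$. A \emph{word} is a product $w$ of the operators $K$ and $V$ from (\ref{gkls}), in which each factor acts on $\H$ and each factor $V$ adds a new copy of $\E$. Its \emph{weight} $|w|$ is the sum of the weights of its factors, where
$$
|K|=\frac1n,\qquad|V|=\frac1{2n}.
$$
The empty word is $I$. Products are formed using the continuous extensions of $K$ and $V$ constructed in the proof of the next proposition.

\begin{proposition}\label{P2}
Assume the hypotheses of Theorem \ref{T2}.

{\rm A)} Every word $w$ with $|w|<1$ is defined on $\D$ and has order $|w|$. If, in addition, $w$ is nonempty and $\|KP_N\|=o(N^{1/n})$, then $\|w\|_E=o(E^{|w|/2})$.

{\rm B)} Let $\varphi,\psi\in\D$. For $k<n$ the operator $S^k\kb{\varphi}{\psi}$ is a finite sum of terms $\kb{w\varphi}{w'\psi}$ with $|w|+|w'|=k/n$. Moreover, there is a $\sqrt G$-bounded operator $L$ such that
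\begin{equation}\label{Sn}
S^n\kb{\varphi}{\psi}=\kb{L\varphi}{\psi}+\kb{\varphi}{L\psi}+\sum\kb{w\varphi}{w'\psi},
\end{equation}
where the sum runs over a finite list of pairs of nonempty words with $|w|+|w'|=1$. Neither $L$ nor the lists of words depend on $\varphi,\psi$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T2}]
A) The growth estimates follow from Proposition \ref{P2}. By (\ref{Sn}), $S^n$ has principal coefficient $L$, and $K_n-L$ is a finite sum of operators of order less than $1$. Hence $b(L)=b_n$. The map $\sum_{k=1}^nt^kS^k/k!$ has principal coefficient $t^nL/n!$. The two displayed assertions now follow from Lemma \ref{princ}, the second with $\Psi=\Phi_t-\id$.

B) Clearly $\rm(i)\Rightarrow(ii)$ and $\rm(iii)\Rightarrow(iv)$. Part A) gives $\rm(ii)\Rightarrow(vi)$, and Lemma \ref{princ} gives $\rm(iv)\Rightarrow(vi)\Leftrightarrow(v)$. So we assume $b_n=0$ and prove (iii) and (i).

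By (\ref{Sn}), $\|S^n\kb{\varphi}{\tau}\|_1=o(N)$ uniformly over unit vectors $\varphi\in P_N\H$. The generator of a contraction semigroup satisfies the Landau--Kolmogorov inequality\footnote{For $n\geq2$, integrate Taylor's formula for $\Phi_{hx}(X)$ against the polynomial $p_1$ from the proof of Lemma \ref{tail}. This gives $h\|SX\|_1\leq C(\|X\|_1+h^n\|S^nX\|_1)$ for all $h>0$. Then optimize over $h$.}
$$
\|SX\|_1\leq C\|X\|_1^{1-1/n}\|S^nX\|_1^{1/n},\qquad X\in\D(S^n).
$$
In view of (\ref{K}) it yields $\|KP_N\|=o(N^{1/n})$. Proposition \ref{P2} and (\ref{b}) now give
$$
\|S^n\|_{\diamond,E}\leq2\|L\|_E+\sum\|w\|_E\|w'\|_E=o(\sqrt E),
$$
which is (iii).

To prove (i), use Taylor's formula on $\T_G$:
$$
\Gamma_{n,t}=\int_0^t\frac{(t-s)^{n-1}}{(n-1)!}\,S^n(\Phi_s-\id)\,ds.
$$
Put $\Theta_N=S^n(P_N\cdot P_N)$ and $E'=\mu(1+E)$. By (\ref{stable}) and the estimate $\|\Phi_s-\id\|_{\diamond,E}\leq s\|S\|_{\diamond,E}$, for $s\leq1$ we have
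$$
\|S^n(\Phi_s-\id)\|_{\diamond,E}\leq2\|S^n-\Theta_N\|_{\diamond,E'}+s\|\Theta_N\|_\diamond\|S\|_{\diamond,E}.
$$
Let first $s\to0$ and then $N\to\infty$. By Lemma \ref{princ}B the left side tends to zero as $s\to0$, and (i) follows.
\end{proof}

To prove Proposition \ref{P2} we need the following estimates.

\begin{lemma}\label{tail}
Assume the hypotheses of Theorem \ref{T2}. Let $A$ be $K$ or $V$, and let $a=|A|$ be its weight. Then for all $N\geq1$ and $\varphi\in\D$
$$
\|AP_N\|\leq CN^a,\qquad\|Q_NA\varphi\|\leq CN^{a-1}\|\varphi\|_+ .
$$
\end{lemma}

\begin{proof}
We use the contractions $T_t$ from (\ref{Tt}). Since $\Pi_t$ is positive, (\ref{stable}) implies $\|T_t\varphi\|_+\leq\sqrt\mu\,\|\varphi\|_+$. By Lemma \ref{auto}, the function $t\mapsto T_t\varphi\in\H$ is of class $C^n$ on $[0,t_0]$, and its derivatives up to order $n$ are bounded by $C\|\varphi\|_+$.

For $0\leq i<n$ choose a real polynomial $p_i$ such that $\int_0^1p_i(x)x^k\,dx=\delta_{ik}$ for $0\leq k<n$. Put
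$$
h=t_0N^{-1/n},\qquad M_i\varphi=\int_0^1p_i(x)\,T_{hx}\varphi\,dx.
$$
The operators $M_i$ are bounded w.r.t.\ both $\|\cdot\|$ and $\|\cdot\|_+$, uniformly in $N$. Taylor's formula gives
\begin{equation}\label{avg}
\|M_0\varphi-\varphi\|\leq C\|\varphi\|_+/N,\qquad\|M_1\varphi-hK\varphi\|\leq C\|\varphi\|_+/N,
\end{equation}
where the second estimate is for $n\geq2$. That estimate implies
\begin{equation}\label{Kest}
\|K\varphi\|\leq CN^{1/n}\big(\|\varphi\|+\|\varphi\|_+/N\big),\qquad\|Q_NK\varphi\|\leq CN^{1/n-1}\|\varphi\|_+ .
\end{equation}
For $n=1$ both inequalities in (\ref{Kest}) hold because $K$ is $\sqrt G$-bounded. This proves the assertions about $K$. Also $\|VP_N\|^2\leq2\|KP_N\|\leq CN^{1/n}$.

It remains to estimate $Q_NV\varphi$. We first bound a time average. By (\ref{gkls}) and (\ref{Kest}), for $\psi\in\D$
\begin{align*}
\Tr Q_NS\kb{\psi}{\psi}&=\|Q_NV\psi\|^2+2\re\langle Q_N\psi|Q_NK\psi\rangle\\
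&\geq\|Q_NV\psi\|^2-CN^{1/n-2}\|\psi\|_+^2 .
\end{align*}
For $s\leq t_0$ write $\rho_s=\Phi_s\kb{\varphi}{\varphi}=\sum_{j\geq0}\kb{\psi_j}{\psi_j}$ with $\psi_0=T_s\varphi$. By (\ref{stable}), $\sum_j\|\psi_j\|_+^2\leq\mu\|\varphi\|_+^2$. So the series converges in $\T_G$ and $S$ can be applied termwise. We obtain
$$
\frac{d}{ds}\Tr Q_N\rho_s\geq\|Q_NVT_s\varphi\|^2-CN^{1/n-2}\|\varphi\|_+^2 .
$$
The function $s\mapsto VT_s\varphi$ is continuous, because $V$ has order $1/2$ while $T_s\varphi$ is continuous in $\H$ and bounded in $\D$. For the same reason $V$ commutes with the Riemann integral defining $M_0$. Integrating the last inequality and using $\Tr Q_N\rho_h\leq\mu N^{-2}\|\varphi\|_+^2$, we get
$$
\int_0^h\|Q_NVT_s\varphi\|^2\,ds\leq CN^{-2}\|\varphi\|_+^2 .
$$
The Cauchy--Schwarz inequality now gives $\|Q_NVM_0\varphi\|^2\leq CN^{1/n-2}\|\varphi\|_+^2$.

The difference $r=\varphi-M_0\varphi$ satisfies $\|r\|\leq C\|\varphi\|_+/N$ and $\|r\|_+\leq C\|\varphi\|_+$. By (\ref{Kest}),
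$$
\|Vr\|^2\leq2\|r\|\|Kr\|\leq CN^{1/n-2}\|\varphi\|_+^2 .
$$
Adding the estimates for $M_0\varphi$ and $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
A) Put $\Delta_0=P_1$ and $\Delta_j=P_{2^j}-P_{2^{j-1}}$ for $j\geq1$. For $0<s<1$ let $\B^s$ be the Banach space of vectors in $\H$, or in $\H\otimes\K$, with
$$
\|\xi\|_{(s)}=\sum_{j\geq0}2^{js}\|\Delta_j\xi\|<\infty .
$$
These are the usual real interpolation spaces between $\H$ and $\D$, cf.\ \cite{BB}. The algebraic tensor product of $\D$ and $\K$ is dense in $\B^s$. Since $\|\Delta_j\xi\|\leq\min\{\|\xi\|,2^{1-j}\|\xi\|_+\}$, summation of two geometric series gives
\begin{equation}\label{interp}
\|\xi\|_{(s)}\leq C_s\|\xi\|^{1-s}\|\xi\|_+^s .
\end{equation}

Let $A$ be $K$ or $V$, of weight $a<1$. Lemma \ref{tail} gives
$$
\|A\Delta_j\|\leq C2^{ja},\qquad\|\Delta_iA\Delta_j\|\leq C2^{j+i(a-1)}\quad(i>j).
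$$
These operator norm bounds are unaffected by auxiliary tensor factors. By the first one, $A$ extends continuously to $\B^a$, with $\|A\xi\|\leq C\|\xi\|_{(a)}$. For $a<s<1$ the two bounds give
$$
\sum_i2^{i(s-a)}\|\Delta_iA\Delta_j\|\leq C\sum_{i\leq j}2^{i(s-a)+ja}+C\sum_{i>j}2^{j+i(s-1)}\leq C_s2^{js},
$$
so $A:\B^s\to\B^{s-a}$ is bounded. By composition, a nonempty word with $|w|<1$ satisfies
\begin{equation}\label{words}
\|w\xi\|\leq C\|\xi\|_{(|w|)},\qquad\|w\xi\|_{(s-|w|)}\leq C_s\|\xi\|_{(s)}\quad(|w|<s<1).
\end{equation}
By (\ref{interp}), $w$ has order $|w|$.

Suppose that $\|KP_N\|=o(N^{1/n})$. Then $\|A\Delta_j\|=o(2^{ja})$ for both choices of $A$, because $\|VP_N\|^2\leq2\|KP_N\|$. So for each $\varepsilon>0$ we have $\|A\xi\|\leq\varepsilon\|\xi\|_{(a)}+C_\varepsilon\|\xi\|$. Write $w=Aw_0$. By (\ref{interp}) and (\ref{words}),
$$
\|w\|_E\leq C\varepsilon(1+E)^{|w|/2}+C_\varepsilon(1+E)^{|w_0|/2},
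$$
with $C$ independent of $\varepsilon$. Hence $\|w\|_E=o(E^{|w|/2})$.

\smallskip
B) For $n=1$ this is Proposition \ref{P1}, so let $n\geq2$. Since $S$ is closed, (\ref{gkls}) extends by density: for $\xi,\zeta\in\B^{1/n}$ we have $\kb{\xi}{\zeta}\in\D(S)$ and
\begin{equation}\label{ext}
S\kb{\xi}{\zeta}=\kb{K\xi}{\zeta}+\kb{\xi}{K\zeta}+\kb{V\xi}{V\zeta}.
\end{equation}
By (\ref{words}), $w\D\subseteq\B^{1/n}$ whenever $|w|<1-1/n$. Thus (\ref{ext}) can be iterated, which proves the assertion for $k\leq n-1$.

Put $F=K^{n-1}$. In the expansion of $S^{n-1}\kb{\varphi}{\psi}$, the terms containing an empty word add up to
$$
X=\kb{F\varphi}{\psi}+\kb{\varphi}{F\psi}.
$$
In each of the other terms both weights are less than $1-1/n$. So (\ref{ext}) applies to them once more and produces terms of the required form. By $(\mathrm D_n)$ it follows that $X\in\D(S)$, and it remains to compute $SX$. Here (\ref{ext}) is not available: (\ref{words}) gives $F\D\subseteq\B^{s}$ only for $s<1/n$.

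We first show that
\begin{equation}\label{jump}
t^{-1}\Pi_t\kb{\xi}{\zeta}\to\kb{V\xi}{V\zeta}\qquad\text{for all }\xi,\zeta\in\B^{1/(2n)}\subseteq\H .
\end{equation}
The function $q_t(\xi)=(\Tr\Pi_t\kb{\xi}{\xi})^{1/2}$ is a continuous seminorm on $\H$. Complete positivity gives $\|\Pi_t\kb{\xi}{\zeta}\|_1\leq q_t(\xi)q_t(\zeta)$. For $\xi\in P_N\H$, formulas (\ref{gkls}), (\ref{Tt}) and Lemma \ref{tail} give
$$
\|\xi-T_t\xi\|\leq Ct\big(\|\xi\|+\|S\kb{\xi}{\tau}\|_1\big)\leq CtN^{1/n}\|\xi\|,
$$
and hence $q_t(\xi)^2=\|\xi\|^2-\|T_t\xi\|^2\leq CtN^{1/n}\|\xi\|^2$. Summing over the components $\Delta_j\xi$, we find $q_t(\xi)\leq C\sqrt t\,\|\xi\|_{(1/(2n))}$. So the sesquilinear maps on the left of (\ref{jump}) are uniformly bounded on $\B^{1/(2n)}$. They converge on the dense subspace $\D$ by (\ref{J}), which proves (\ref{jump}).

Now put $D_t=(T_t-I)/t$ and $L_t=D_tF+i\gamma_tT_t$, where $\gamma_t\in\mathbb R$ is chosen so that $r_t=\langle T_t\tau|L_t\tau\rangle$ is real. Then
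\begin{gather*}
\frac{\Phi_t(X)-X}{t}=t^{-1}\Pi_t(X)+\kb{F\varphi}{D_t\psi}+\kb{D_t\varphi}{F\psi}+Y_t(\varphi,\psi),\\
Y_t(\varphi,\psi)=\kb{L_t\varphi}{T_t\psi}+\kb{T_t\varphi}{L_t\psi},
\end{gather*}
since the terms containing $\gamma_t$ cancel. As $t\to0$, the left side and the first three terms on the right converge in trace norm. So $Y_t(\varphi,\psi)$ converges for all $\varphi,\psi\in\D$. The identities
$$
\Tr Y_t(\tau,\tau)=2r_t,\qquad Y_t(\varphi,\tau)T_t\tau=\|T_t\tau\|^2L_t\varphi+r_tT_t\varphi
$$
show that the limit $L\varphi=\lim_{t\to0}L_t\varphi$ exists for every $\varphi\in\D$. The operator $L$ is $\sqrt G$-bounded by the Banach--Steinhaus theorem. Passing to the limit, we obtain
\begin{align*}
SX={}&\kb{L\varphi}{\psi}+\kb{\varphi}{L\psi}+\kb{F\varphi}{K\psi}+\kb{K\varphi}{F\psi}\\
&+\kb{VF\varphi}{V\psi}+\kb{V\varphi}{VF\psi}.
\end{align*}
This proves (\ref{Sn}).
\end{proof}

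\section{Examples}

\subsection{Optimality of the constants in Theorem \ref{T1}B}

Let $G$ be discrete, with eigenvectors $\tau_k$ and eigenvalues $0=E_0\leq E_1\leq\dots$, and take $\tau=\tau_0$.

For $\Phi_t(\rho)=e^{-it\sqrt G}\rho\,e^{it\sqrt G}$ we have $K=-i\sqrt G$ and $b=1$. Let $x$ be a point where the maximum defining $\kappa$ is attained. For large $k$ put $t=x/\sqrt{E_k}$ and $p=E/E_k$. The state $\rho$ with the vector $\sqrt{1-p}\,\tau_0+\sqrt p\,\tau_k$ has energy $E$, and
$$
t^{-1}\|\Gamma_{1,t}(\rho)\|_1=2\kappa\sqrt{(1-p)E}\to2\kappa\sqrt E\qquad(k\to\infty).
$$
So the last inequality in (\ref{defect}) is an equality.

Next put $Z_t=e^{-t\sqrt G}$ and
$$
\Phi_t(\rho)=Z_t\rho Z_t+\Tr\big((I-Z_t^2)\rho\big)\,\kb{\tau_0}{\tau_0}.
$$
This is a QDS with $K=-\sqrt G$ and $b=1$. For $\eta\in\V_E$ we have $\|\Phi_s\kb{\eta}{u}-\kb{\eta}{Z_su}\|_1\leq3s\sqrt E\|u\|$. Since $\|Z_s-I\|\leq1$, Lemma \ref{dil} holds here with $1$ in place of $\kappa$. So both middle terms in (\ref{defect}) are equal to $2\sqrt E$.

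\subsection{The attenuator semigroup}

Let $a$ be the annihilation operator of one bosonic mode and $G=(a^*a)^p$, $p>0$. The attenuator semigroup has the generator $S(\rho)=a\rho a^*-\frac12(a^*a\rho+\rho a^*a)$ on finite matrices in the Fock basis. It does not increase any moment of the photon number, so it is energy-stable.

If $\tau$ is the vacuum, then $K_n=(-a^*a/2)^n$ on the Fock basis. By Lemma \ref{auto}, $(\mathrm D_n)$ forces $p\geq2n$. Conversely, for $p\geq2n$ we have $\|S^n\kb{\varphi}{\psi}\|_1\leq C\|\varphi\|_+\|\psi\|_+$ on finite combinations of Fock vectors, and $(\mathrm D_n)$ follows from closedness. By Theorem \ref{T2}, the semigroup is $n$ times differentiable if and only if $p>2n$.

\subsection{Two unitary groups for a nondiscrete observable}

In this subsection and the next, $G$ is unbounded. Then there are numbers $\lambda_j\geq1$ with $\lambda_{j+1}>2\lambda_j$ and unit vectors $f_j$ in the spectral subspaces of $\Lambda$ for $[\lambda_j,2\lambda_j]$, $j\geq1$. These vectors are orthonormal, and
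\begin{equation}\label{bands}
\|f_j\|_+\leq2\lambda_j,\qquad\sum_j\lambda_j^2|\langle f_j|\varphi\rangle|^2\leq\|\varphi\|_+^2 .
\end{equation}

\begin{proposition}\label{P3}
Let $G$ be unbounded and not discrete. There are two groups of unitary channels satisfying $(\mathrm D_1)$ whose generators have the same restriction $S$ to $\T_G$, with $\|S\|_{\diamond,E}=O(E^{1/4})$, and exactly one of which is differentiable.
\end{proposition}

\begin{proof}
Some projector $P_c$ has infinite rank. Choose an orthonormal sequence $e_m$, $m\geq1$, in its range. For $m,k\geq1$ choose distinct vectors $f_{m,k}$ among the $f_j$, each with $\lambda_j>\max\{c,(mk)^2\}$. Identify the closed span $\mathcal L_m$ of $\{f_{m,k}\}_k$ with $L^2(0,1)$ by setting $f_{m,k}(x)=\sqrt2\sin\pi kx$. Let $u_m\in\mathcal L_m$ be the constant function $1$.

Let $p_m^+$ and $p_m^-$ be the self-adjoint operators $-im\,d/dx$ on $\mathcal L_m$ with periodic and antiperiodic boundary conditions, respectively. Extend their direct sums by zero, and put
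$$
B=\sum_m|u_m\rangle\langle e_m|,\qquad H^\pm=\bigoplus_mp_m^\pm+B+B^*,\qquad U_t^\pm=e^{-itH^\pm}.
$$
For $\varphi\in\D$, (\ref{bands}) gives $\sum_{m,k}(mk)^2|\langle f_{m,k}|\varphi\rangle|^2\leq\|\varphi\|\|\varphi\|_+$. In particular, the components of $\varphi$ in the spaces $\mathcal L_m$ lie in the Sobolev space $H_0^1(0,1)$. It follows that $H^+$ and $H^-$ are defined and coincide on $\D$, where they have order $1/2$. This proves the assertions about the generators.

The vectors $v_m=(p_m^-)^{-1}u_m$ have norm at most $1/(\pi m)$, and $H^-(e_m-v_m)=-B^*v_m$. Hence $U_t^-e_m-e_m\to0$ as $m\to\infty$ for each fixed $t$. But $\|S\kb{e_m}{e_m}\|_1=2$, and $e_m$ has energy less than $c^2$. For the channels defined by $U_t^-$ we conclude that $\|\Gamma_{1,t}\|_{1,c^2}\geq2t$ for all $t>0$.

For $N\geq c$ the bounded operator $H^+P_N-B$ has finite rank. Since $H^+u_m=e_m$, we have $\|(U_s^+-I)B\|\leq s$. Thus $\|(U_s^+-I)H^+P_N\|\to0$ as $s\to0$. Also $\|H^+Q_N\Lambda^{-1}\|\to0$ as $N\to\infty$ by (\ref{b}). Together these give $\|(U_s^+-I)H^+\Lambda^{-1}\|\to0$. By integration, $U_t^+\eta=\eta-itH^+\eta+o(t)$ uniformly on $\V_E$. So the channels defined by $U_t^+$ form a differentiable QDS.
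\end{proof}

\subsection{Higher orders without energy stability}

\begin{proposition}\label{P4}
Let $G$ be unbounded and $n\geq2$.

{\rm A)} For every positive function $g(E)=o(E)$ there is an $n$ times differentiable QDS with $\|S^n\|_{\diamond,E}\geq g(E)$ for all large $E$.

{\rm B)} There is a QDS satisfying $(\mathrm D_n)$ such that $\|\Gamma_{n,t}\|_{1,E}=o(t^n)$ for every $E$, while $\|S^n\|_{\diamond,E}=\infty$. In particular, it is not $n$ times differentiable.
\end{proposition}

\begin{proof}
In both examples the system jumps at unit rate to levels of much higher energy, where it rotates quickly.

Let $d_m\geq1$ be integers and let $0<\varepsilon_m\to0$. Split the vectors $f_j$ with odd $j$ into consecutive groups of sizes $d_m$. Let $X_m$ be the projector on the span of the $m$th group, and let $W_m=\sum\lambda_j|f_j\rangle\langle f_j|$, summed over this group. Define the $d_m\times d_m$ matrix
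$$
\Omega_m(\rho)=\varepsilon_m(W_m\rho W_m)^{\top},
$$
where $\top$ is the transposition in the basis $\{f_j\}$. With the Pauli matrices $\sigma_x,\sigma_y,\sigma_z$, consider the following maps into operators on $\mathbb C^2\otimes\mathbb C^{d_m}$:
$$
\Psi_m^0(\rho)=\frac{\Tr X_m\rho}{2d_m}\,I,\qquad\Psi_m(\rho)=\Psi_m^0(\rho)+\tfrac12h_m^{1-n}\,\sigma_x\otimes\Omega_m(\rho).
$$
On the input space $X_m\H$ the Choi matrix of $\Psi_m^0$ is strictly positive. Since $n\geq2$, we can choose $h_m\geq m$ so large that $\Psi_m$ is CP. We then identify the spaces $\mathbb C^2\otimes\mathbb C^{d_m}$ with mutually orthogonal subspaces $\mathcal Y_m\subset\H$, spanned by vectors $f_j$ with even $j$ and $\lambda_j\geq h_m^{n+1}$.

Put $X=\sum X_m$, $\Psi=\sum\Psi_m$ and $\Psi^0=\sum\Psi_m^0$. Let $H=\bigoplus_m\frac12h_m\sigma_z\otimes I$ on $\bigoplus_m\mathcal Y_m$, extended by zero. Define $Z_t=e^{-t(iH+X/2)}$ and
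$$
\Phi_t(\rho)=Z_t\rho Z_t^*+\int_0^te^{s-t}\,e^{-isH}\Psi(\rho)e^{isH}\,ds.
$$
These maps are CP and strongly continuous in $t$. They preserve the trace because $\Tr\Psi(\rho)=\Tr X\rho$. They form a semigroup because $\Psi(Z_t\rho Z_t^*)=e^{-t}\Psi(\rho)$ and $X$ vanishes on each $\mathcal Y_m$. Evaluating the integral gives
\begin{equation}\label{expl}
\Phi_t(\rho)=Z_t\rho Z_t^*+(1-e^{-t})\Psi^0(\rho)+\sum_mF_m(t)\otimes\Omega_m(\rho),
\end{equation}
where
$$
F_m=\tfrac12(\sigma_x\re z_m+\sigma_y\im z_m),\qquad z_m(t)=h_m^{1-n}\,\frac{e^{ih_mt}-e^{-t}}{1+ih_m}.
$$
For $k\leq n$ we have $\|F_m^{(k)}(t)\|_1=|z_m^{(k)}(t)|\leq2$. Moreover, $|z_m^{(n)}(0)|\to1$ as $m\to\infty$.

By (\ref{bands}), $H^{n+1}$ is $\sqrt G$-bounded. So the first two terms in (\ref{expl}) have $n+1$ derivatives, bounded uniformly over $\rho=\kb{\eta}{\eta}$ with $\eta\in\V_E$. The same is true of each single term of the series. For $\varphi\in\D$, (\ref{bands}) also gives
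\begin{equation}\label{rest}
\sum_{m>l}\|\Omega_m\kb{\varphi}{\varphi}\|_1\leq\|\varphi\|_+^2\sup_{m>l}\varepsilon_m .
\end{equation}
Therefore $t\mapsto\Phi_t\kb{\varphi}{\varphi}$ is of class $C^n$, so $(\mathrm D_n)$ holds. For each $l$ we obtain
$$
\|\Gamma_{n,t}\|_{1,E}\leq C_{l,E}\,t^{n+1}+4t^n(1+E)\sup_{m>l}\varepsilon_m ,
$$
and hence $\|\Gamma_{n,t}\|_{1,E}=o(t^n)$.

For a lower bound take $\eta\in X_m\H\otimes\H_R$. Compress $S^n\kb{\eta}{\eta}$ to $\mathcal Y_m\otimes\H_R$ and keep the part which is off-diagonal in $\mathbb C^2$. Neither operation increases the trace norm, so for large $m$
\begin{equation}\label{low}
\|S^n\kb{\eta}{\eta}\|_1\geq\tfrac12\|\Omega_m\kb{\eta}{\eta}\|_1 .
\end{equation}

A) Take $d_m=1$. Then the maps $\Omega_m$ are CP, and (\ref{rest}) also holds with a reference system. So the semigroup is $n$ times differentiable. Put $E_m=4\lambda_{2m-1}^2$. Applying (\ref{low}) to the state with the vector $f_{2m-1}$ gives $\|S^n\|_{\diamond,E_m}\geq\varepsilon_mE_m/8$. By concavity, $\|S^n\|_{\diamond,E}\geq\varepsilon_mE/8$ for $E\leq E_m$. It suffices to choose $\varepsilon_m=8\sup_{E\geq E_{m-1}}g(E)/E$ for large $m$.

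B) Take $d_m=m^2$ and $\varepsilon_m=1/m$. Let $\eta=d_m^{-1/2}\sum\lambda_j^{-1}f_j\otimes r_j$, where the sum is over the $m$th group and the vectors $r_j\in\H_R$ are orthonormal. Then $\|\eta\|_+\leq2$, and $W_m\eta$ is a maximally entangled unit vector. The partial transpose of its projector has trace norm $d_m$. So (\ref{low}) gives $\|S^n\kb{\eta}{\eta}\|_1\geq m/2$ for all large $m$, which excludes $\|S^n\|_{\diamond,E}<\infty$.
\end{proof}

For comparison, the unitary group with the Hamiltonian $G^{1/(2n)}$ is energy-stable and satisfies $(\mathrm D_n)$. By the binomial formula, its $S^n$ has principal coefficient $(-i)^n\sqrt G$. So it is not $n$ times differentiable, although $\|S^n\|_{\diamond,E}=O(\sqrt E)$. Together with Proposition \ref{P4}A, this shows that for $n\geq2$ no upper bound on the growth of $\|S^n\|_{\diamond,E}$ characterizes differentiability among all semigroups.

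\section*{Appendix: Proof of Lemma \ref{dil}}

We work on $\H\otimes\H_R$ and use the standard passage from a subinvariant state to a contraction semigroup on a Hilbert space. Let $\rho=\kb{\eta}{\eta}$ and $\lambda>0$. The state $\sigma=\lambda\int_0^\infty e^{-\lambda s}\Phi_s(\rho)\,ds$ satisfies
$$
\|\sigma-\rho\|_1\leq\|S\|_{\diamond,E}/\lambda,\qquad\Phi_s(\sigma)\leq e^{\lambda s}\sigma .
$$
Here $\|S\|_{\diamond,E}<\infty$ by Proposition \ref{P1}. For a bounded operator $X$ put $\|X\|_\sigma^2=\Tr\sigma X^*X$. The Kadison--Schwarz inequality for the dual maps $\Phi_s^*$ gives
$$
\|\Phi_s^*(X)\|_\sigma^2\leq\Tr\Phi_s(\sigma)X^*X\leq e^{\lambda s}\|X\|_\sigma^2 .
$$
So $e^{-\lambda s/2}\Phi_s^*$ induces a contraction semigroup $W_s$ on the Hilbert space associated with $\|\cdot\|_\sigma$. It is weakly continuous and hence strongly continuous.

By the theorem of Sz.-Nagy \cite{SNF}, such a semigroup is the compression of a strongly continuous unitary group. The spectral theorem for this group gives
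$$
\left\|\frac1t\int_0^tW_s\,ds-I\right\|\leq\sup_{x\neq0}\left|\frac{e^{ix}-1}{ix}-1\right|=\kappa .
$$
Let $\|X\|\leq1$ and $Y=\Upsilon_t^*(X)$. Then $\|Y\|\leq2$ and $\|Y\|_\sigma\leq\kappa+\lambda t/2$. Consequently
$$
\|Y\eta\|^2=\Tr\rho Y^*Y\leq(\kappa+\lambda t/2)^2+4\|S\|_{\diamond,E}/\lambda .
$$
With $\lambda=t^{-1/2}$ the right side tends to $\kappa^2$ as $t\to0$, and it does not depend on $\eta$ or $X$. Since $\Tr X\Upsilon_t\kb{\eta}{u}=\langle u|Y\eta\rangle$, the lemma follows by taking the supremum over $X$. \qed

\end{document}
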